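\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}[section]
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}\ }{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\;}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The edge threshold for Ramsey goodness of sparse graphs\\ versus odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For odd $k\ge3$, let $f(n,k)$ be the largest integer such that $r(G,C_k)=2n-1$ for every connected graph $G$ with $n$ vertices and at most $f(n,k)$ edges. Improving a 1982 theorem of Burr, Erd\H{o}s, Faudree, Rousseau and Schelp, Fan and Lin showed that $f(n,k)\ge\lfloor n+n/(36k^2)\rfloor$ for $n\ge7k-4$, and asked whether $1/k^2$ can be replaced by $1/k$. We answer this question and locate the true threshold. There are absolute constants $c',C'>0$ such that the following hold for $n\ge C'k$.
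\begin{itemize}
\item[(1)] If $n\le c'k^4\log k$, then $f(n,k)=n+\binom m2-m-1$, where $m=\lceil\frac{2n-1}{k-1}\rceil+1$.
\item[(2)] If $n\ge c'k^4\log k$, then $f(n,k)-n=\Theta(nk^2\log k)$.
\end{itemize}
The obstruction is a clique in the first range and a random graph in the second.
\end{abstract}

\section{Introduction}

The Ramsey number $r(G,H)$ is the least $N$ such that the complement of every $H$-free graph on $N$ vertices contains $G$. Let $k\ge3$ be odd and let $G$ be a connected graph on $n$ vertices. The graph $K_{n-1,n-1}$ shows that
\begin{equation}\label{burr}
r(G,C_k)\ge2n-1,
\end{equation}
which is a case of a general bound of Burr \cite{bur}. We call $G$ {\em $C_k$-good} if equality holds. Let $f(n,k)$ be the largest integer such that every connected graph with $n$ vertices and at most $f(n,k)$ edges is $C_k$-good.

Chv\'atal \cite{cha} proved that all trees are $C_3$-good. Burr et al.\ \cite{befrs0} showed that $f(n,3)\ge\lfloor(17n+1)/15\rfloor$ for $n\ge4$, and Brandt \cite{bra} showed that $f(n,3)=O(n)$. The first result for all odd cycles is the following.

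\begin{theorem}[Burr, Erd\H{o}s, Faudree, Rousseau and Schelp \cite{befrs1}]\label{old}
If $k\ge3$ is odd and $n\ge756k^{10}$, then every connected $n$-vertex graph with at most $(1+\frac1{42k^5})n$ edges is $C_k$-good.
\end{theorem}

For trees, the condition on $n$ was weakened by Brennan \cite{bre}, by Fan and Lin \cite{fl}, and by Huang, Zhang and Chen \cite{hzc}. Lin and You \cite{ly} recently found the exact condition $n\ge\lceil(2k-1)/3\rceil$ for large $k$. For general sparse graphs, the best result we know of is the following.

\begin{theorem}[Fan and Lin \cite{fl}]\label{fanlin}
If $k\ge3$ is odd and $n\ge7k-4$, then every connected $n$-vertex graph with at most $(1+\frac1{36k^2})n$ edges is $C_k$-good.
\end{theorem}

\begin{problem}[Fan and Lin {\cite[Problem 2]{fl}}]\label{pb}
Does this remain true with edge density $1+\Theta(1/k)$ in place of $1+\Theta(1/k^2)$?
\end{problem}

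In these theorems the permitted density tends to $1$ as $k$ grows. We show that, for large $n$, the true threshold density tends to infinity with $k$. Throughout the paper,
$$N=2n-1\qquad\text{and}\qquad m=\left\lceil\frac{2n-1}{k-1}\right\rceil+1.$$

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ with the following property. Let $k\ge3$ be odd, let $n\ge Ck$, and let $G$ be a connected graph on $n$ vertices with
$$e(G)<n+\min\left\{\binom m2-m,\ cnk^2\log k\right\}.$$
Then $r(G,C_k)=2n-1$.
\end{theorem}

The first term in the minimum is exactly right, and the second is right up to the value of $c$. This is the content of the next proposition, which is proved in the Appendix.

\begin{proposition}\label{tight}
Let $k\ge3$ be odd.

(i) If $m\le n$, then some connected $n$-vertex graph with $n+\binom m2-m$ edges is not $C_k$-good.

(ii) If $n\ge(k+2)^2$, then some connected $n$-vertex graph with at most $n+n(k+2)^2\log(k+2)$ edges is not $C_k$-good.
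\end{proposition}

\begin{corollary}\label{threshold}
There are absolute constants $c',C'>0$ such that, for odd $k\ge3$ and $n\ge C'k$,
$$f(n,k)-n=\begin{cases}\binom m2-m-1&\text{if } n\le c'k^4\log k,\\[2pt] \Theta(nk^2\log k)&\text{if } n\ge c'k^4\log k.\end{cases}$$
The implied constants are absolute.
\end{corollary}

Since $\binom m2-m=\Theta(n^2/k^2)$ for $n\ge C'k$, we obtain a positive answer to Problem \ref{pb}.

\begin{corollary}
There are absolute constants $c,C>0$ such that, for odd $k\ge3$ and $n\ge Ck$, every connected $n$-vertex graph with at most $(1+c/k)n$ edges is $C_k$-good.
\end{corollary}

By Proposition \ref{tight}(i), the order $1/k$ cannot be improved when $n=\Theta(k)$.

\medskip
{\em Remark.} Our constant $C$ is large and $c$ is small. Thus Theorem \ref{main} does not supersede Theorem \ref{fanlin} when $7k-4\le n<Ck$ or when $k$ is small, and for bounded $k$ we simply quote Theorem \ref{old}.

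\medskip
Section \ref{pre} collects tools, and Section \ref{upper} proves an upper bound that is used to embed the vertices of high degree. Sections \ref{large} and \ref{small} treat two complementary types of host graph. They are combined in Section \ref{pf}, and Section \ref{clu} lists open problems.

The proofs in \cite{befrs1,fl} rely on leaves and suspended paths of $G$, which our graphs need not have. We analyse the $C_k$-free host graph $R$ instead. If $n$ is very large or $R$ has an independent set of linear size, we find about $n$ vertices whose edges either are few or lie in separate bipartite blocks. We then pack $G$ with the graph they induce. Otherwise we find at least $m-1$ pairwise non-adjacent sets that cover most of $R$, and the problem becomes one of colouring $G$.

Several ingredients come from earlier work. The use of breadth-first layers in $C_k$-free graphs goes back to Bondy and Simonovits \cite{bs} and Erd\H{o}s, Faudree, Rousseau and Schelp \cite{efrs}; see also Verstra\"ete \cite{ver}. The switching step in Section \ref{large} is that of Sauer and Spencer \cite{ss}. The plan of Section \ref{small} is modelled on the stability argument of Keevash, Long and Skokan \cite{kls}, whose theorem we also use. Proposition \ref{tight}(ii) follows Brandt's idea \cite{bra} that expanding graphs fail to be good.

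\section{Preliminaries}\label{pre}

We write $|Q|$, $e(Q)$, $\delta(Q)$ and $\alpha(Q)$ for the order, size, minimum degree and independence number of a graph $Q$. For $X\subseteq V(Q)$, let $N[X]$ consist of $X$ and all its neighbours, and let $\alpha(X)=\alpha(Q[X])$. The {\em layers} from a vertex are the sets $L_i$ of vertices at distance $i$ from it, and $B_i=L_0\cup\dots\cup L_i$. Logarithms are natural unless a base is shown. We often use that a nonempty graph $Q$ with $e(Q)\ge p|Q|$ has a subgraph of minimum degree at least $p$.

\begin{lemma}\label{classic}
(i) {\rm(Mader \cite{mad})} For an integer $p\ge1$, a graph of average degree at least $4p$ has a $p$-connected subgraph.

(ii) {\rm(Chv\'atal and Erd\H{o}s \cite{ce})} If the connectivity of $Q$ exceeds $\alpha(Q)$, then $Q$ is Hamiltonian and any two of its vertices are joined by a Hamilton path.

(iii) {\rm(Erd\H{o}s \cite{erd})} A Hamiltonian graph $Q$ with $|Q|>4\alpha(Q)^4$ contains cycles of all lengths from $3$ to $|Q|$.

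(iv) {\rm(\cite{bs,ver})} Let $Q$ be a cycle with a chord, and let $(A,B)$ be a partition of $V(Q)$ into nonempty sets. Then $Q$ has $A$--$B$ paths of all positive lengths less than $|Q|$, unless $Q$ is bipartite with parts $A$ and $B$.
\end{lemma}

\begin{lemma}[Keevash, Long and Skokan \cite{kls}]\label{kls}
(i) There is an absolute constant $C_0$ such that $r(K_p,C_k)=(k-1)(p-1)+1$ whenever $p\ge3$ and $k\ge C_0\log p/\log\log p$.

(ii) If $p\ge2$ and $Q$ has average degree at least $32p$, then $Q$ has a cycle of length between $p$ and $p+2\log_2|Q|$.
\end{lemma}

The formula in (i) is trivial for $p\le2$. In the rest of this section $k\ge7$ is odd and $g=\lfloor k/4\rfloor$.

\begin{lemma}\label{layer}
Let $L_0,L_1,\dots$ be the layers from a vertex of a $C_k$-free graph $Q$, and let $1\le i\le g$.

(i) $Q[L_i]$ has no cycle of length at least $k$ with a chord.

(ii) If $X$ is the set of vertices of $L_i$ with a neighbour in $L_i$, then
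$$\sum_{x\in X}d_Q(x)\le62k\,|L_{i-1}\cup L_i\cup L_{i+1}|.$$
\end{lemma}
\begin{proof}
Fix a breadth-first search tree, and let $p(x)$ be the parent of $x$. Given a set of at least two vertices of $L_i$, let $z\in L_{i-h}$ be their last common ancestor. Colour each of them by the child of $z$ from which it descends. At least two colours occur, and vertices of different colours are joined by a tree path of length $2h$.

(i) Colour the vertices of such a cycle. Lemma \ref{classic}(iv) gives a path of the odd length $k-2h$ in $Q[L_i]$ whose ends have different colours; in the exceptional case any subpath of the cycle of that length will do. The tree path closes it to a $C_k$.

(ii) Let $U=L_{i-1}\cup L_i\cup L_{i+1}$, and suppose that the sum exceeds $62k|U|$. For $x\in X$ fix a neighbour $x^*\in L_i$. Put each vertex of $U$ independently and uniformly into one of $U_1,U_2,U_3$, and let
$$X_1=\{x\in X\cap U_1:\ x^*\in U_3\text{ and } p(x),p(x^*)\notin U_2\}.$$
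There are more than $61k|U|$ pairs $(x,b)$ in which $x\in X$ and $b$ is a neighbour of $x$ other than $x^*,p(x),p(x^*)$. Each has $x\in X_1$ and $b\in U_2$ with probability at least $4/243>1/61$. So for some outcome the bipartite graph between $X_1$ and $U_2$ has a connected subgraph $H$ with $\delta(H)\ge k$.

Let $X_H=X_1\cap V(H)$, and colour the set $\{x,x^*:x\in X_H\}$ as above. Put $\ell=k-2h-1$, which is even and at least $2$. If $x,y\in X_H$ are the ends of a path of length $\ell$ in $H$, then $x$ and $y^*$ have the same colour. Otherwise this path, the edge $yy^*$ and the tree path from $y^*$ to $x$ would form a $C_k$; they are internally disjoint by the definition of $X_1$.

Suppose that $x_1,x_2\in X_H$ have a common neighbour $b$ in $H$. Greedily take a path of length $\ell-1$ in $H$ that starts at $b$ and avoids $x_1,x_2$. If it ends at $y$, then both $x_1$ and $x_2$ have the colour of $y^*$. As $H$ is connected, all of $X_H$ has one colour. Every $y\in X_H$ is an end of a path of length $\ell$ in $H$, so every $y^*$ has this colour too, a contradiction.
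\end{proof}

\begin{lemma}\label{carve}
Let $Q$ be $C_k$-free and let $\lambda>1$. Then $Q$ has an induced subgraph $Q'$ with $|Q'|\ge|Q|/\lambda$ and a partition $V(Q')=I_1\cup I_2\cup J$ such that $I_1$ and $I_2$ are independent and at most $(186k\lambda+|Q|\lambda^{-g})|Q'|$ edges of $Q'$ meet $J$.
\end{lemma}
\begin{proof}
Repeat the following until no vertex is left. If the current graph has a vertex of degree at most $|Q|\lambda^{-g}$, move it to $J$. Otherwise take the layers from any vertex. Since $|B_1|>|Q|\lambda^{-g}$, some $1\le i\le g$ has $|B_{i+1}|\le\lambda|B_i|$. Discard $L_{i+1}$. Move to $J$ the vertices of $B_i$ that have a neighbour in their own layer, and move the other vertices of $B_i$ to $I_1$ or $I_2$ according to the parity of their layer.

No edge joins $B_i$ to the remaining graph. By Lemma \ref{layer}(ii), at most $186k|B_{i+1}|\le186k\lambda|B_i|$ edges inside $B_i$ meet $J$. Summing over all steps proves the lemma.
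\end{proof}

\begin{lemma}\label{robust}
Let $1\le\rho\le k/4$, and let $Q$ be $C_k$-free with $\delta(Q)\ge8k$. Suppose that $Q\setminus F$ is connected and has diameter at most $\rho$ whenever $|F|\le4k\rho$. Then $Q$ is bipartite.
\end{lemma}
\begin{proof}
Otherwise $Q$ has an odd cycle $\mathcal C$ of length at most $2\rho+1$. Let $uv$ be an edge of $\mathcal C$, and obtain $Q_1$ by deleting all vertices of $\mathcal C$ except $u$. Then $e(Q_1)\ge3k|Q_1|$. Take the layers of $Q_1$ from $u$. The graphs $Q_1[L_i]$ and the bipartite graphs $Q_1[L_i,L_{i+1}]$ cover all edges, and each vertex lies in at most three of them. So one of them has a subgraph of minimum degree at least $k$. Hence, for some $1\le i\le\rho$, there is a path $w_0\cdots w_{k-1}$ in $L_i\cup L_{i+1}$ with every $w_{2j}$ in $L_i$. Let $T_j$ be a path of length $i$ from $w_{2j}$ to $u$ in $Q_1$.

Let $F$ consist of the vertices of $\mathcal C$, of $w_0\cdots w_{k-1}$ and of all $T_j$, except $v$ and $w_0$. Then $|F|\le4k\rho$, so $Q\setminus F$ has a $v$--$w_0$ path $P$ of length at most $\rho$. For one of the two $u$--$v$ paths $P'$ in $\mathcal C$, the number $\ell=e(P)+e(P')+i\le4\rho$ is odd. With $j=(k-\ell)/2$, the paths $P$, $w_0\cdots w_{2j}$, $T_j$ and $P'$ form a $C_k$, a contradiction.
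\end{proof}

\section{An upper bound on $r(H,C_k)$}\label{upper}

To {\em embed} a graph in a subset of $V(R)$ will always mean to embed it in the complement $\overline R$.

\begin{lemma}\label{nested}
Let $k$ be odd and sufficiently large, and let $M\ge k^{11/2}$ be an integer. If $|H|\le M/200$ and $e(H)\le k^3M$, then $r(H,C_k)\le M$.
\end{lemma}
\begin{proof}
Let $R$ be $C_k$-free on $M$ vertices, and let $g=\lfloor k/4\rfloor$. Apply Lemma \ref{carve} with $\lambda\ge2$ to an induced subgraph $Q$ of $R$. Delete the smaller of $I_1,I_2$, and then delete the vertices of more than twice the average degree. At least $|Q|/(4\lambda)\ge|Q|\lambda^{-3}$ vertices remain, and they induce a graph of maximum degree at most $8(186k\lambda+M\lambda^{-g})$. Iterating this with $\lambda_j=2^{2^j}$ gives sets $W_0\supseteq W_1\supseteq\cdots$ such that $|W_j|\ge M\lambda_j^{-6}$ and $R[W_j]$ has maximum degree at most $1488k\lambda_j+8M\lambda_j^{-g}$.

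The {\em level} of $x\in V(H)$ is the least $j\ge0$ with $d_H(x)\le\lambda_j^{g/2}$. We embed the vertices in non-increasing order of degree, placing a vertex of level $j$ in $W_j$.

Let $x$ have level $j$. If $j\ge1$, then $x$ and all earlier vertices have degree greater than $\lambda_j^{g/4}$. So $\lambda_j\le M^{4/g}$, and there are at most $2k^3M\lambda_j^{-g/4}\le M\lambda_j^{-6}/2$ earlier vertices. If $j=0$, the bound $M\lambda_j^{-6}/2$ follows from $|H|\le M/200$. The vertex $x$ has at most $\min\{\lambda_j^{g/2},\sqrt{2e(H)}\}$ earlier neighbours, all placed in $W_j$. The number of vertices of $W_j$ that they exclude is at most
$$1488k\lambda_j\sqrt{2k^3M}+8M\lambda_j^{-g/2}\le2200\lambda_jM^{21/22}+8M\lambda_j^{-g/2}<M\lambda_j^{-6}/2.$$
So $x$ can be embedded.
\end{proof}

\section{Large order or large independence number}\label{large}

\begin{proposition}\label{A}
For every $0<\eps<1/100$ there are $c,C,k_0>0$ such that the following holds for odd $k\ge k_0$ and $n\ge Ck$. Let $G$ have $n$ vertices and at most $n+\min\{3n^2/k^2,\,cnk^2\log k\}$ edges, and let $R$ be $C_k$-free on $N$ vertices. If $n>k^6$ or $\alpha(R)\ge\eps N$, then $G\subseteq\overline R$.
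\end{proposition}

Choose constants
$$1/k_0,\,1/C\ll c\ll\xi\ll\gamma\ll\eta\ll\omega=\eps/7,$$
each sufficiently small in terms of those to its right. Put
$$d=1+\min\{3n/k^2,\,ck^2\log k\},\quad\Delta=\gamma n/d,\quad\Lambda=\Delta\log k,\quad K=\omega\Delta/50.$$
Then $e(G)\le dn$, and
\begin{equation}\label{par}
\Delta\ge\frac\gamma4\min\{n,k^2\}\ge8k,\qquad\frac Nk\le\frac{4c}{\gamma}\,k\Lambda,\qquad1+\frac N\Delta\le k^3.
\end{equation}
For an integer $0\le x\le N$, let $x^*=x$ if $x\le N/\sqrt k$, and let $x^*=\min\{x,\Delta/2\}$ otherwise. Define
$$s(x)=\frac{\omega\Delta}{10}\log\left(1+\frac{x^*}{\Delta}\right)\qquad\text{and}\qquad y_0=\left\lceil\frac{s(N)}\omega\right\rceil\le\Delta.$$
Note that $s(x)\le\min\{\omega x/10,\,0.3\omega\Lambda\}$ and $s(x)\le s(x-1)+\omega$.

A {\em frame} is a triple $(P,A,Y)$ of disjoint subsets of $V(R)$, with partitions $A=\bigcup_jZ_j$ and $Y=\bigcup_jY_j$ into possibly empty parts, such that:
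\begin{itemize}
\item at most $\Delta|P|$ edges of $R[P\cup A\cup Y]$ meet $P$;
\item every edge of $R[A\cup Y]$ joins $Y_j$ to $Z_j$ for some $j$;
\item for each $j$, either $|Y_j|\le y_0$, or $|Y_j|\le\Lambda$ and $|Z_j|\le N/\sqrt k$.
\end{itemize}
The sets $Y_j\cup Z_j$ are its {\em blocks}, and its {\em weight} is $|A|+(\frac12+\omega)|P|+\omega|Y|$. Frames in disjoint sets with no edges between them combine to a frame, and their weights add.

\begin{lemma}\label{frame}
Every $M\subseteq V(R)$ contains a frame of weight at least $|M|/2+s(|M|)$.
\end{lemma}
\begin{proof}
We use induction on $x=|M|$, the case $x=0$ being trivial. If some $v$ has at most $\Delta$ neighbours in $M$, take a frame in $M\setminus\{v\}$ and add $v$ to $P$. So assume that $\delta(R[M])>\Delta$. In the three cases below, $F$ denotes a subset of $M$ of size at most $K$. Thus $R[M\setminus F]$ has minimum degree at least $\Delta/2$.

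\head{Case 1} Some $R[M\setminus F]$ is disconnected.

\medskip
Split $M\setminus F$ into two sets with no edges between them, of sizes $x_1,x_2\ge\Delta/2$. The numbers $u_i=x_i^*/\Delta$ satisfy $u_i\ge1/2$ and $x^*/\Delta\le u_1+u_2+K/\Delta$. Also $(1+u_1)(1+u_2)\ge\frac98(1+u_1+u_2)$. Hence
$$s(x_1)+s(x_2)-s(x)\ge\frac{\omega\Delta}{10}\left(\log\frac98-\frac K{2\Delta}\right)\ge\frac K2,$$
and it suffices to combine the two frames given by induction.

From now on every $R[M\setminus F]$ is connected. By its minimum degree, its diameter is at most $6N/\Delta$. If $n<k^2$, this is at most $48/\gamma$ by (\ref{par}).

\head{Case 2} Every $R[M\setminus F]$ has diameter at most $\xi k$.

\medskip
Let $\rho=\min\{\xi k,6N/\Delta\}$. Then $4k\rho\le K$ by (\ref{par}): use $\xi\ll\gamma$ if $n\ge k^2$, and use $\rho\le48/\gamma$ and $n\ge Ck$ otherwise. By Lemma \ref{robust}, $R[M]$ is bipartite. Let $A$ be its larger part and let $y=\lceil s(x)/\omega\rceil$. If the smaller part has fewer than $y$ vertices, then $|A|\ge0.9x$ and $(\emptyset,A,\emptyset)$ suffices. Otherwise let $Y$ consist of $y$ vertices of the smaller part. We have $y\le\Lambda$ if $x\le N/\sqrt k$, and $y=y_0$ if not. So $(\emptyset,A,Y)$ is a frame with one block, and it has the required weight.

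\head{Case 3} Some $R[M\setminus F]$ has diameter greater than $\xi k$.

\medskip
Then $n\ge k^2$, so $\Delta\ge\gamma k^2/4$. Let $p=\lfloor\xi k\rfloor$, and take layers in $R[M\setminus F]$ with $L_p\ne\emptyset$. Any three consecutive layers among $L_1,\dots,L_p$ contain at least $\Delta/2$ vertices. Call one of these layers {\em thin} if it has at most $\omega\Lambda/1000$ vertices.

Suppose first that at least $p/10$ layers are thin. Choose $u+1$ thin layers, where $u\ge k^{2/3}$, whose indices differ pairwise by at least $k^{1/4}$. Delete them and $F$. What remains splits into the $u$ sets $M_1,\dots,M_u$ lying between successive chosen layers and a remainder $M_0$, with no edges between these sets. For $j\ge1$ we have $|M_j|\ge k^{1/5}\Delta$. At least $u/2$ of these $M_j$ have size at most $N/\sqrt k$, and they satisfy $s(|M_j|)\ge\omega\Lambda/50$. Induction gives a frame of weight at least
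$$\frac x2-\frac K2-\frac{(u+1)\omega\Lambda}{2000}+\frac{u\omega\Lambda}{100}\ge\frac x2+s(x).$$

Now suppose that fewer than $p/10$ layers are thin. Choose $i_1\in[1,p/4]$ and $i_2\in[3p/4,p]$ with $|L_{i_1}|,|L_{i_2}|\le5N/p$, and let $S=\bigcup_{i_1<i<i_2}L_i$. The layers in $S$ of one parity form a set $A$ with $|A|\ge|S|/2$. Fix a residue class modulo $4$ of the other parity. It contains at least $p/8-2$ indices $i\in[i_1+2,i_2-2]$, and their sets $Z_i=L_{i-1}\cup L_{i+1}$ are disjoint subsets of $A$. For at least $p/50$ of these indices, $L_i$ is not thin and $|Z_i|\le N/\sqrt k$. For each such $i$ choose $Y_i\subseteq L_i$ of size $\lceil\omega\Lambda/1000\rceil$. The rest of $A$ forms a block with no vertex of $Y$.

Delete every vertex of $S$ that has a neighbour in its own layer. By Lemma \ref{layer}(ii), at most $372kN/\Delta\le1500N/(\gamma k)$ vertices are deleted, and what is left of $A$ and the $Y_i$ is a frame. Combine it with a frame in $M\setminus(F\cup L_{i_1}\cup S\cup L_{i_2})$ given by induction. The total weight is at least
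$$\frac x2-\frac K2-\frac{5N}p-\frac{1500N}{\gamma k}+\frac{\omega^2p\Lambda}{50000}\ge\frac x2+s(x),$$
by (\ref{par}) and $c\ll\xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{A}]
We may assume that $\alpha(R)<n$. Given a frame, write $W=P\cup A\cup Y$, and let $X$ be the union of the blocks with $Y_j\ne\emptyset$.

\begin{claim}\label{choose}
There are a frame and a set $U\subseteq W\setminus X$ such that
$$|W|>n-1+|P|/8,\qquad|X|\le0.93n,\qquad|U|\ge\omega n,$$
no edge joins $U$ to $X$, and $U$ is independent unless $n>k^6$.
\end{claim}
\begin{proof}
Start with a frame of weight at least $N/2+s(N)$.

Suppose that $|P|\ge N/10$. Replace $Y$ by the empty set, so that $X=\emptyset$. This costs weight at most $\omega N$, and hence $|A|+\frac78|P|\ge N/2>n-1$. If $n>k^6$, take $U=W$. Otherwise take $U=A$ if $|A|\ge\omega N$. In the remaining case $|P|\ge(1-6\omega)N$. Since $\alpha(R)\ge7\omega N$, the set $P$ then contains an independent set $U$ of size at least $\omega N$.

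Suppose that $|P|<N/10$. Then $|A|\ge0.4N$. If some block has $|Z_j|\ge N/20$, select that block alone; it has $|Y_j|\le y_0$. Otherwise there are two disjoint families of blocks, each covering at least $N/20$ vertices of $A$. Select one that contains at most half of $Y$. Let $U$ be the union of the selected sets $Z_j$, and delete the selected sets $Y_j$. Of the remaining vertices of $Y$, keep $\lceil\omega|Y|\rceil$, or all of them if there are fewer. In either case we keep at least $\omega(|Y|-y_0)\ge\omega|Y|-s(N)-\omega$ vertices. The new frame satisfies $|W|-|P|/8\ge N/2-\omega>n-1$. Finally, $|X|\le n-N/20+\omega N+1\le0.93n$.
\end{proof}

Fix such a frame, and let $\ell=|P|\le2n$. Let $R'$ be the graph on $W$ formed by the at most $\Delta\ell$ edges of $R[W]$ that meet $P$. Every other edge of $R[W]$ lies inside a block contained in $X$. Put $D=d/\eta$ and $\Delta'=8\Delta/\omega$. Call a vertex of $G$ {\em high} if its degree exceeds $D$, and {\em low} otherwise. There are at most $2\eta n$ high vertices. We construct an embedding $\phi$ in three steps.

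\head{Step 1} The high vertices.

\medskip
At least $\omega n/2$ vertices of $U$ have $R'$-degree at most $4\Delta\ell/(\omega n)\le\Delta'$. Embed the subgraph induced by the high vertices among them. This is trivial if $U$ is independent, and it is possible by Lemma \ref{nested} if $n>k^6$.

The {\em load} of $w\in W$ is the sum of $d_G(x)$ over the high vertices $x$ with $\phi(x)w\in E(R')$. The total load is at most $2dn\cdot4\Delta\ell/(\omega n)=8\gamma n\ell/\omega$. Delete from $W$ each unused vertex that has load greater than $n/100$ or $R'$-degree greater than $\Delta'$. We lose at most $800\gamma\ell/\omega+\omega\ell/4\le\ell/8$ vertices, so at least $n$ remain. Keep exactly $n$ of them, including those already used, and restrict $W$, $X$ and the blocks to these vertices.

\head{Step 2} The blocks.

\medskip
For each block contained in $X$ in turn, we choose disjoint sets $Y_j',Z_j'$ of unused low vertices, of sizes $|Y_j|,|Z_j|$, with no edge of $G$ between them. We map them onto $Y_j$ and $Z_j$. At each stage at least $0.06n+|Y_j|+|Z_j|$ low vertices are unused.

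If $|Y_j|\le y_0$, choose $Y_j'$ arbitrarily. It has at most $D\Delta=\gamma n/\eta\le0.06n$ neighbours, so $Z_j'$ exists.

Otherwise $|Y_j|\le\Lambda$ and $|Z_j|\le N/\sqrt k$. Set aside a set $S$ of $\lceil0.02n\rceil$ unused low vertices. Choose the vertices of $Y_j'$ one at a time from the other unused low vertices, each time deleting the neighbours of the chosen vertex from $S$. There are always at least $0.03n$ candidates, so one of them has at most $40D|S|/n$ neighbours in the current set $S$. At the end,
$$|S|\ge0.02n\,e^{-80D\Lambda/n}=0.02n\,k^{-80\gamma/\eta}\ge N/\sqrt k,$$
and we take $Z_j'\subseteq S$.

No edge of $R$ joins $U$ to $X$, so the partial map constructed so far is an embedding.

\head{Step 3} The remaining vertices.

\medskip
Call the remaining vertices of $G$ {\em free}. They are low, and there are at least $0.06n$ of them. Extend $\phi$ to a bijection $V(G)\to W$ that maps as few edges of $G$ as possible to edges of $R$. Suppose that there is such an edge. It has a free end $x$; let $w=\phi(x)$.

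Every edge of $R[W]$ at the image of a free vertex belongs to $R'$. So at most $D\Delta'$ free vertices $x'$ have $\phi(x')$ adjacent in $R$ to a vertex of $\phi(N_G(x))$. Likewise, at most $D\Delta'+n/100$ vertices $x'$ are adjacent in $G$ to the preimage of an $R$-neighbour of $w$. Since $D\Delta'=8\gamma n/(\eta\omega)$, we have $1+D+2D\Delta'+n/100<0.06n$. Thus some free $x'\notin N_G[x]$ is of neither kind. After we exchange the images of $x$ and $x'$, no edge at $x$ or $x'$ is mapped to an edge of $R$. This contradicts the choice of $\phi$.
\end{proof}

\section{Small independence number}\label{small}

\begin{proposition}\label{B}
There are absolute constants $0<\eps<1/100$ and $C,k_0$ such that the following holds for odd $k\ge k_0$ and $Ck\le n\le k^6$. Let $G$ be connected, with $n$ vertices and fewer than $n+\binom m2-m$ edges, and let $R$ be $C_k$-free on $N$ vertices. If $\alpha(R)<\eps N$, then $G\subseteq\overline R$.
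\end{proposition}

We first find highly connected subgraphs with bounded independence number.

\begin{lemma}\label{spot}
Let $0<\zeta<1$ and $\zeta'=\zeta^2/400$, and let $k$ be odd and sufficiently large. Every nonempty $C_k$-free graph $Q$ with $\zeta k\,\alpha(Q)\le|Q|\le2k^6$ has a $\lceil\zeta'k\rceil$-connected induced subgraph with at most $2k$ vertices and independence number at most $1/\zeta'$.
\end{lemma}
\begin{proof}
We use the following observation twice. Let $Q'$ be a minimal nonempty induced subgraph with $|Q'|\ge\sigma\alpha(Q')$. Then $Q'$ is connected, and $|N_{Q'}[I]|\ge\sigma|I|$ for every independent set $I$ of $Q'$. Indeed, otherwise a component of $Q'$, or the graph $Q'\setminus N_{Q'}[I]$, would contradict minimality.

Apply this to $Q$ with $\sigma=\zeta k$, and take layers in $Q'$. Some $i\le\log_2|Q|\le k/4$ has $|B_{i+1}|\le2|B_i|$. The layers of $B_i$ of one parity form a set $S$ with $|S|\ge|B_i|/2$, and $\alpha(S)\le|B_{i+1}|/(\zeta k)\le4|S|/(\zeta k)$. Apply the observation to $Q[S]$ with $\sigma=\zeta k/4$, and call the resulting graph $H$. Being connected, $H$ lies in one layer. By Lemma \ref{layer}(i), it has no cycle of length at least $k$ with a chord.

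We claim that some $X\subseteq V(H)$ has $\zeta k/4\le|X|\le2k$ and $|N_H[X]|\le5k$. If $|H|\le2k$, take $X=V(H)$. Otherwise, in a depth-first search tree of $H$, let $v$ be a deepest vertex with at least $k$ proper descendants. The subtrees of some of its children form a set $X$ with $k\le|X|\le2k$. All neighbours of $X$ outside $X$ lie on the tree path from $v$ to the root. No vertex of $X$ has two neighbours on this path at tree distance at least $k$ from $v$, as this would give a long cycle with a chord. So $|N_H[X]|\le2|X|+k\le5k$.

It follows that $\alpha(X)\le20/\zeta$. By Tur\'an's theorem, $H[X]$ has average degree at least $\zeta^2k/80-1$, and Lemma \ref{classic}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{B}]
The constant $\eps\le10^{-3}$ is fixed in Step 2, and $C,k_0$ are chosen last. Suppose that $G\not\subseteq\overline R$. Put $q=N/k\ge C$ and $t=e(G)-n$. Then $q\le m\le1.01q$ and $t<\binom m2-m\le0.52q^2$. Since $G$ is connected,
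\begin{equation}\label{excess}
e(H)-|H|\le t\quad\text{for every nonempty subgraph $H$ of $G$.}
\end{equation}
For real $j\ge4$, let $G_j$ be the largest subgraph of $G$ of minimum degree at least $j$, which may be empty. By (\ref{excess}), $|G_j|\le0.52q^2/(j/2-1)$. The other vertices of $G$ can be added to $G_j$ one at a time so that each has fewer than $j$ earlier neighbours.

\head{Step 1} Reduction to bounded degree.

\medskip
Apply Lemma \ref{carve} to $R$ with $\lambda=1+\eps$. Since $N\le2k^6$ and $\alpha(R)<\eps N$, we obtain a set $J$ with $|J|\ge(1-3\eps)N$ and $e(R[J])\le200kN$. For $\theta\in\{1/200,\eps\}$, let $J_\theta$ be the set of vertices of degree at most $400k/\theta$ in $R[J]$. Then $|J_\theta|\ge(1-3\eps-\theta)N\ge0.9N$.

We claim that $\alpha(J_\theta)<8000q/\theta$. Otherwise put $j=\theta q/2000$, and place the at most $4q^2/j=8000q/\theta$ vertices of $G_j$ in an independent subset of $J_\theta$. The other vertices can then be embedded greedily in $J_\theta$, because $j\cdot400k/\theta+n=N/5+n<0.9N$. This is a contradiction.

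Consequently Lemma \ref{spot}, with $\zeta=\theta^2/8000$, applies to every subset of $J_\theta$ with at least $\theta N$ vertices.

\head{Step 2} Clusters.

\medskip
Apply Lemma \ref{spot} repeatedly with $\theta=1/200$. We obtain an absolute integer $a\ge1$ and disjoint sets, called {\em seeds}, that cover at least $0.98N$ vertices. Each seed $X$ is $\lceil k/a\rceil$-connected and satisfies $k\alpha(X)/a\le|X|\le2k$. Now fix $\eps=10^{-5}a^{-2}$. Continue to extract disjoint sets from the uncovered vertices, using $\theta=\eps$, until the set $Z$ of uncovered vertices has $|Z|\le5\eps N$. For a suitable constant $\tau>0$ and $\kappa=\lceil3/\tau\rceil$, each of our sets $X$, including the seeds, satisfies
\begin{equation}\label{cluster}
R[X]\text{ is $\kappa$-connected}\qquad\text{and}\qquad\tau k\,\alpha(X)\le|X|\le2k.
\end{equation}
A set satisfying (\ref{cluster}) has $\alpha(X)\le2/\tau<\kappa$. So Lemma \ref{classic}(ii) applies to it, and Lemma \ref{classic}(iii) forces $|X|<k$. If two of our sets are joined by a matching of size $\kappa$, their union therefore satisfies (\ref{cluster}) again, and we merge them.

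Call the sets that remain after all mergers {\em clusters}. There are at most $N/(\tau k)$ of them, and each has independence number at most $1/\tau$. A cluster is {\em large} if it contains a seed. A large cluster has at least $k/a$ vertices. For each large cluster $X$, let $M_X$ be a maximum matching between $X$ and $V(R)\setminus X$.

\begin{claim}\label{match}
$\sum_X|M_X|\le800a\eps N$.
\end{claim}
\begin{proof}
Put each large cluster on the left independently with probability $1/2$. Put all other clusters, and the vertices of $Z$, on the right. For some outcome, at least a quarter of the $\sum_X|M_X|$ matching edges belong to $M_X$ for a left cluster $X$ and have their other end on the right. Join a left cluster $X$ to a right cluster, or to a vertex of $Z$, if an edge of $M_X$ ends there.

This auxiliary bipartite graph has no cycle of length between $2a$ and $2a+2\log_2N$. Indeed, the edges of $R$ that represent such a cycle meet each of its left clusters in two distinct vertices. Traverse each left cluster by a Hamilton path. Traverse each right cluster by a Hamilton path or a single vertex, according as the two edges meet it in distinct vertices or not. The resulting cycle of $R$ contains at least $a$ large clusters, so it has at least $k$ vertices. Its vertex set has independence number $O(\log k)$, so Lemma \ref{classic}(iii) gives a $C_k$.

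By Lemma \ref{kls}(ii), every nonempty subgraph of the auxiliary graph has fewer than $32a$ edges per vertex. An auxiliary edge to $Z$ represents one matching edge, and any other auxiliary edge represents fewer than $\kappa$. Counting the two kinds separately gives
$$\frac14\sum_X|M_X|\le32a\left(|Z|+\frac N{\tau k}\right)+32a\kappa\frac N{\tau k}\le200a\eps N,$$
as required.
\end{proof}

\head{Step 3} Pairwise non-adjacent sets.

\medskip
Let $X$ be a large cluster with Hamilton cycle $\mathcal C$, and let $X^0$ be the union of its seeds. Then $\alpha(X^0)\le a|X^0|/k\le a$. Let $X^1$ be the set of vertices of $X^0$ whose two neighbours on $\mathcal C$ lie in $X^0$. Since $|X^1|\ge|X^0|-2|X\setminus X^0|$, we have $\sum_X|X^1|\ge0.94N$.

Let $T=V(M_X)\setminus X$. Take a maximal family of vertex-disjoint stars, each with its centre in $T$ and $a+1$ leaves in $X^1$. Let $T'$ be the set of their centres. We insert these centres into $\mathcal C$ one at a time, as in \cite{ce}. We maintain the property that every new edge of the cycle lies inside $X^0$ or belongs to a star already used.

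Let $u$ be the next centre, and orient the current cycle. The successors of the $a+1$ leaves of $u$ lie in $X^0$, so two of them, say $x^+$ and $y^+$, are adjacent. Replacing $xx^+$ and $yy^+$ by $xu$, $uy$ and $x^+y^+$ inserts $u$ and keeps the property. Thus $R$ has cycles of all lengths from $|X|$ to $|X|+|T'|$. Since $|X|<k$, it follows that $|X|+|T'|\le k-1$.

Obtain $X'$ from $X^1$ by deleting the leaves of the stars, the neighbours of $T\setminus T'$, and all vertices covered by any of the matchings of Claim \ref{match}. Each vertex of $T\setminus T'$ has at most $a$ neighbours in $X^1$ that are not leaves. Hence
$$\sum_X|X'|\ge0.94N-(a+3)\sum_X|M_X|\ge0.9N.$$
Every edge leaving $X$ meets $V(M_X)$. So the sets $X'$ are pairwise non-adjacent, and $N[X']\subseteq X\cup T'$ has at most $k-1$ vertices.

Let $b$ be the number of nonempty sets $X'$. If $b<m-1$, then at least $N-b(k-1)\ge(k-1)(m-2-b)+1$ vertices lie outside all the sets $N[X']$. By Lemma \ref{kls}(i), they contain an independent set of size $m-1-b$. We add its vertices to our family as singletons.

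We now have at least $m-1$ disjoint, pairwise non-adjacent, nonempty sets, which we call {\em bins}. Each has fewer than $k$ vertices, and together they have at least $0.9N$. Since $b\le aq$, the sets $X'$ with fewer than $100$ vertices cover at most $100aq\le0.1N$ vertices. So at least $0.8q$ bins have $100$ or more vertices.

\head{Step 4} Colouring $G$.

\medskip
It suffices to place the vertices of $G$ in the bins so that adjacent vertices go to different bins. We start with $H=G_{0.3q}$, if it is nonempty. We have $|H|\le3.5q$, and $e(H)\le0.53q^2$ by (\ref{excess}). Let $\chi$ be the chromatic number of $H$. We claim that
\begin{equation}\label{chi}
\chi<m\qquad\text{and}\qquad|H|-\chi\le11(m-\chi).
\end{equation}
This is clear if $\chi<m/2$. Otherwise take a $\chi$-critical subgraph of $H$. It has $v\ge\chi$ vertices and minimum degree at least $\chi-1$. By (\ref{excess}),
$$\binom m2-m>t\ge\frac{\chi-3}2\,v+(0.15q-1)(|H|-v)\ge\binom\chi2-\chi+0.1q(|H|-\chi).$$
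Thus $\chi<m$ and $0.1q(|H|-\chi)\le m(m-\chi)$, which proves (\ref{chi}).

Colour $H$ properly with $1,\dots,\chi$ so that the sum of the colours is least. Then every vertex has a neighbour in each earlier colour class. If $i$ classes have at least two vertices, then $i(i-1)\le e(H)$, and so $i\le0.75q$. Split each class into as few pieces of size at most $100$ as possible. This adds at most $(|H|-\chi)/100\le0.035q$ pieces. By (\ref{chi}) there are fewer than $m$ pieces, and at most $0.8q$ of them have two or more vertices. Hence the pieces can be placed in distinct bins.

Finally, add the other vertices of $G$ one at a time. Each has fewer than $0.3q$ earlier neighbours, whose bins contain fewer than $0.3N$ vertices in total. Since $0.3N+n<0.9N$, some other bin has an unused vertex. Thus $G\subseteq\overline R$, a contradiction.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{threshold}}\label{pf}

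\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{burr}), only the upper bound is needed. Take $\eps$ from Proposition \ref{B}, and take $c,C,k_0$ suitable for both Propositions \ref{A} and \ref{B}. For $k\ge k_0$ and $C$ large we have $\binom m2-m\le3n^2/k^2$. So one of the two propositions applies to every $C_k$-free graph on $2n-1$ vertices. To cover $k<k_0$, decrease $c$ and increase $C$ so that $c\le1/(42k_0^7\log k_0)$ and $C\ge756k_0^{10}$, and apply Theorem \ref{old}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
We have $\binom m2-m=\Theta(n^2/k^2)$ when $n/k$ is large. Choose $c'$ so that $n\le c'k^4\log k$ implies $\binom m2-m\le cnk^2\log k$. If $C'$ is large enough, then $k\ge5$, and hence $m\le n$, throughout the first range. Also $n\ge(k+2)^2$ throughout the second range, where the minimum in Theorem \ref{main} is $\Theta(nk^2\log k)$. The corollary now follows from Theorem \ref{main} and Proposition \ref{tight}.
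\end{proof}

\section{Concluding remarks}\label{clu}

Once $n\ge C'k$, Corollary \ref{threshold} gives the order of $f(n,k)-n$ for all odd $k$, and it gives the exact value up to $n=c'k^4\log k$. We have not settled the following questions.

\medskip
{\bf Problem 1. The constant for large $n$.} Does $f(n,k)/(nk^2\log k)$ tend to a limit when first $n$ and then $k$ tend to infinity? Is a blow-up of $C_{k+2}$ asymptotically the extremal host?

{\bf Problem 2. The smallest $n$.} What is the least $C'$ for which the formula $f(n,k)=n+\binom m2-m-1$ holds for large $k$? The corresponding question for trees is answered in \cite{ly}.

{\bf Problem 3. Paths.} Fan and Lin \cite{fl} also determined $r(G,P_k)$ for connected $G$ with $n\ge20k^2$ and $e(G)\le(1+\frac1{54k^2})n$. That result is not improved here. What is the largest edge density for which their formula holds?

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{tight}]
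(i) Attach $n-m$ leaves to $K_m$. The resulting graph $G$ has $n+\binom m2-m$ edges. Let $R$ be a disjoint union of at most $m-1$ cliques, each of order at most $k-1$, on $N$ vertices in total. Then $R$ is $C_k$-free and $\overline R$ is $(m-1)$-colourable, so $G\not\subseteq\overline R$.

(ii) Let $\ell=k+2$ and $u=\lceil N/\ell\rceil$. Obtain $R$ from $C_\ell$ by replacing each vertex with an independent set of size $u$ and each edge with a complete bipartite graph. Then $|R|\ge N$, and $R$ has no odd cycle shorter than $\ell$.

Consider an $n$-set with $x_i$ vertices in the $i$th part, with indices modulo $\ell$. The function $\sum x_ix_{i+1}-u\sum x_i$ is affine in each variable, so its minimum on $[0,u]^\ell$ is attained at a corner. At a corner it equals $u^2(e(C_\ell[S])-|S|)\ge-u^2(\ell-1)/2$ for some $S\subseteq V(C_\ell)$. Since $n/\ell\le u\le2n/\ell+1$ and $n\ge\ell^2$,
$$\sum x_ix_{i+1}\ge u\left(n-\frac{u(\ell-1)}2\right)\ge\frac n\ell\left(\frac n\ell-\frac\ell2\right)\ge\frac1{\ell^2}\binom n2.$$

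Form a graph on $n$ vertices by choosing $E=\lfloor n\ell^2\log\ell\rfloor+1$ pairs independently and uniformly at random. There are at most $\ell^n$ ways to assign its vertices to the parts of $R$ with at most $u$ vertices in each part. For each assignment, the probability that no chosen pair joins consecutive parts is at most $e^{-E/\ell^2}<\ell^{-n}$. So some outcome is not a subgraph of $\overline R$. Adding a spanning path to it gives a connected graph with at most $n+n\ell^2\log\ell$ edges that is not $C_k$-good.
\end{proof}

\end{document}
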